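\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Flat Mittag-Leffler modules over uncountable rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\longrightarrow}
\newcommand{\li}{\varinjlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{{}^\perp(\mathcal{D}^\perp)}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\card}[1]{\lvert{#1}\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
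We prove in ZFC that over a polynomial ring in $\aleph_1$ variables, the double Ext-orthogonal class of the flat Mittag-Leffler modules does not contain all flat modules. Hence the cardinality bound in a theorem of Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek is optimal. Over any ring, this class does contain the direct limits of flat Mittag-Leffler modules indexed by finite products of chains. If $0^\sharp$ does not exist, the commutative noetherian rings over which it contains all flat modules are exactly those with countable spectrum. For $\mathbb{C}[x]$ the question is independent of ZFC, relative to a supercompact cardinal.
\end{abstract}

\maketitle

\section*{Introduction}

Mittag-Leffler modules go back to the work of Raynaud and Gruson~\cite{RG} on descent of projectivity. The class $\D$ of flat Mittag-Leffler modules lies between the projective and the flat modules, and Drinfeld~\cite{Dr} proposed it as a local model for infinite-dimensional vector bundles. This led to the study of the cotorsion pair generated by $\D$, see \cite{HT,SarT}, and to the question whether it always equals the flat cotorsion pair. In other words, must a module $C$ with $\Ext^1_R(\D,C)=0$ be cotorsion?

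Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek~\cite[Theorem 6]{BS} proved that $\DD$ contains the limit of every countable chain in $\D$. For a countable ring they concluded that the answer is positive, and that $\D$ is precovering only if the ring is right perfect. \v{S}aroch~\cite{Sar} later proved the statement on precovers for all rings. Cort\'es-Izurdiaga~\cite{CI} extended the first statement to chains of any length. This gives a positive answer whenever every flat module is filtered by totally ordered limits of projective modules. To our knowledge, the general question has remained open.

We show in Theorem~\ref{thm:main} that the answer is negative, already for a commutative domain and for a Boolean ring of cardinality $\aleph_1$. No additional set-theoretic axiom is used, and by~\cite{BS} no smaller example exists. The same theorem extends the positive results of \cite{BS,CI} from chains to finite products of chains, which settles the question for semilocal Pr\"ufer domains.

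Theorem~\ref{thm:noeth} then treats commutative noetherian rings, the case of interest in geometry. There are counterexamples in ZFC even among principal ideal domains. If $0^\sharp$ does not exist, every commutative noetherian ring with uncountable spectrum is a counterexample. Granting the consistency of a supercompact cardinal, this last statement is not provable in ZFC, even for the complex affine line.

\section{Preliminaries}

Throughout, $R$ is an associative ring with a unit, and modules are right $R$-modules. For a class of modules $\C$, we write $\C^\perp=\{M\mid \Ext^1_R(\C,M)=0\}$ and ${}^\perp\C=\{M\mid \Ext^1_R(M,\C)=0\}$. A module $C$ is \emph{cotorsion} if $\Ext^1_R(F,C)=0$ for all flat $F$.

\begin{defn}
A module $E$ is \emph{Mittag-Leffler} if, for all families $(Q_i)$ of left modules, the natural map $E\otimes_R\prod Q_i\to\prod (E\otimes_R Q_i)$ is a monomorphism. The class of flat Mittag-Leffler modules is denoted by $\D$.
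\end{defn}

It follows directly from the definition that $\D$ contains the projective modules and is closed under direct sums and under directed unions of pure submodules. We also need the following well known property.

\begin{lem}\label{lem:ML}
If $E\in\D$ and $(L_i)$ is a family of left ideals with intersection $L$, then $\bigcap EL_i=EL$.
\end{lem}

\begin{proof}
Both maps $E\otimes_R R/L\to E\otimes_R\prod R/L_i\to\prod E/EL_i$ are injective.
\end{proof}

A module is \emph{$\C$-filtered} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose consecutive factors are isomorphic to members of $\C$.

\begin{prop}\label{prop:filt} \cite[6.2, 6.14 and 6.17]{GT}
\begin{enumerate}
\item Every ${}^\perp\C$-filtered module belongs to ${}^\perp\C$.
\item If $\clS$ is a set of modules containing $R$, then ${}^\perp(\clS^\perp)$ consists of the direct summands of $\clS$-filtered modules.
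\item Every flat module is filtered by flat modules of cardinality at most $\card{R}+\aleph_0$.
\end{enumerate}
\end{prop}

We will filter modules by means of Milovich's long approximation sequences~\cite{Mi}, a variant of the trees of submodels of Davies~\cite{Da}. The following notation is kept throughout the paper.

Put $\chi=2^{\card{R}+\aleph_0}$, so that $\chi^{\aleph_0}=\chi$. Given $E\in\D$, enumerate it as $\{e_\xi\mid\xi<\sigma\}$ with $\sigma=\card{E}$. Take a regular cardinal $\Theta>2^{\chi+\sigma}$ with $R,E\in H(\Theta)$, and a well-ordering $\lhd$ of $H(\Theta)$. By recursion on $\xi<\sigma$, choose elementary submodels $M_\xi$ of $(H(\Theta),\in,\lhd)$ such that:
\begin{itemize}
\item $\card{M_\xi}=\chi$ and $M_\xi$ is closed under countable sequences;
\item $R$, $E$, $e_\xi$, all ordinals $\le\chi$, and all elements and subsets of $R$ are elements of $M_\xi$;
\item the sequence $(M_\zeta\mid\zeta<\xi)$ is an element of $M_\xi$.
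\end{itemize}
The $M_\xi$ need not form a chain. Recall that if $N$ is an elementary submodel, $Y\in N$, and all ordinals below $\card{Y}$ lie in $N$, then $Y\subseteq N$. Thus we have $\xi\in M_\xi$ and
\begin{equation}\tag{$*$}
\zeta\le\xi \text{ and } \zeta\in M_\xi \quad\Longrightarrow\quad M_\zeta\subseteq M_\xi.
\end{equation}
In particular $M_0\subseteq M_\xi$. For an abelian group $X\in M_0$ and a set $u\subseteq\sigma$, put
$$X_u=\sum_{\zeta\in u}(X\cap M_\zeta).$$
An ordinal is the set of its predecessors, so $X_\xi=\sum_{\zeta<\xi}(X\cap M_\zeta)$, and $X_\xi\in M_\xi$ for $\xi<\sigma$. The submodules $E_\xi$, $\xi\le\sigma$, form a continuous chain from $0$ to $E$ with factors of cardinality at most $\chi$.

\begin{lem}\label{lem:reflect}
Let $E\in\D$ and $\xi\le\sigma$.
\begin{enumerate}
\item If $f\colon X\to Y$ is a homomorphism of abelian groups and $f,X,Y\in M_0$, then $f(X)\cap Y_\xi\subseteq f(X_\xi)$.
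\item $E_\xi$ is pure in $E$.
\item If $u\subseteq\xi$ is finite and $(L_n\mid n<\omega)$ are left ideals with intersection $L$, then $\bigcap_{n}(E_u+EL_n)\subseteq E_\xi+EL$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction, where only the successor step needs an argument. Suppose $f(x)-z\in Y_\xi$ with $z\in Y\cap M_\xi$. Since $f,z,Y_\xi\in M_\xi$, elementarity gives $x'\in X\cap M_\xi$ with $f(x')-z\in Y_\xi$. Then $f(x-x')\in Y_\xi$, so $f(x-x')\in f(X_\xi)$ and $f(x)\in f(X_{\xi+1})$.

For (2), apply (1) to the maps $E^m\to E^n$ given by matrices over $R$, noting that $(E^n)_\xi=(E_\xi)^n$.

For (3), the diagonal map $f\colon E\to Y=\prod_n E/EL_n$ lies in $M_0$, and its kernel is $EL$ by Lemma~\ref{lem:ML}. Suppose that for each $n$ we have $x-\sum_{\zeta\in u}y_{n,\zeta}\in EL_n$ with $y_{n,\zeta}\in E\cap M_\zeta$. By closure under countable sequences, $(y_{n,\zeta}+EL_n)_{n}\in Y\cap M_\zeta$ for each $\zeta\in u$. Hence $f(x)\in Y_\xi$, and (1) gives $x\in E_\xi+EL$.
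\end{proof}

Let $L$ be a left ideal and $y\in E\setminus EL$. The \emph{$L$-level} of $y$ is the unique $\zeta<\sigma$ such that $y$ lies in $E_{\zeta+1}+EL$ but not in $E_\zeta+EL$. The next lemma is in the spirit of the Hill Lemma \cite[7.10]{GT}.

\begin{lem}\label{lem:level}
Let $u\subseteq\sigma$. If $y\in E_u+EL$ has $L$-level $\zeta$, then $E\cap M_\zeta\subseteq E_u$.
\end{lem}

\begin{proof}
Let $\bar u$ be the set of all $\eta<\sigma$ such that $M_\eta\subseteq M_\tau$ for some $\tau\in u$. It suffices to show that $\zeta\in\bar u$. Choose a finite $w\subseteq\bar u$ such that $y\in E_w+EL$ and $\eta=\max w$ is as small as possible. Clearly $\zeta\le\eta$.

Suppose $\zeta<\eta$, and pick $z\in E\cap M_\eta$ with $y-z\in E_{w\setminus\{\eta\}}+EL$. Then $z\in E_\eta+EL$, so $z\in E_v+EL$ for some finite $v\subseteq\eta$. By elementarity we can take $v\in M_\eta$, and then $v\subseteq\bar u$ by $(*)$. The set $(w\setminus\{\eta\})\cup v$ contradicts the choice of $w$. Hence $\zeta=\eta\in\bar u$.
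\end{proof}

Finally, we explain how these filtrations give information on $\DD$.

\begin{lem}\label{lem:criterion}
Let $(L_\alpha)$ be a family of left ideals with intersection $L$. Assume that for every $E\in\D$, the filtration above satisfies
$$\bigcap_\alpha(E_\xi+EL_\alpha)=E_\xi+EL\qquad\text{for all }\xi<\sigma.$$
Then $\bigcap_\alpha FL_\alpha=FL$ for every $F\in\DD$.
\end{lem}

\begin{proof}
Call a module $G$ \emph{separated} if it is flat and $\bigcap GL_\alpha=GL$. If $G'$ is pure in $G$, then $G'\cap GI=G'I$ for each left ideal $I$. So pure submodules of separated modules are separated.

Let $G$ have a filtration $(G_\nu)$ with separated factors. Then $G$ is flat and each $G_\nu$ is pure in $G$. We show by induction on $\nu$ that $G_\nu\cap\bigcap GL_\alpha\subseteq GL$. If $x\in G_{\nu+1}\cap\bigcap GL_\alpha$, then $x\in\bigcap G_{\nu+1}L_\alpha$ by purity. As $G_{\nu+1}/G_\nu$ is separated, $x=x'+z$ with $x'\in G_\nu$ and $z\in GL$. Then $x'\in\bigcap GL_\alpha$, and the inductive hypothesis applies to $x'$. Limit steps are trivial, so $G$ is separated.

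Let $\clS\ni R$ be a representative set of the separated modules of cardinality at most $\chi$. For $E\in\D$, the module $E/E_\xi$ is separated by the assumption and Lemma~\ref{lem:reflect}(2). Hence so is its pure submodule $E_{\xi+1}/E_\xi$, and $E$ is $\clS$-filtered. Proposition~\ref{prop:filt}(1) gives $\clS^\perp\subseteq\D^\perp$, so $\DD\subseteq{}^\perp(\clS^\perp)$. By Proposition~\ref{prop:filt}(2), the latter class consists of separated modules.
\end{proof}

\section{Main result}

The first part of our main result contains \cite[Theorem 6, first assertion]{BS} and its extension to arbitrary chains in~\cite{CI}. It uses the tree modules and the counting argument of those papers, together with the observation that the construction commutes with direct limits. The remaining two parts show that arbitrary direct limits cannot be allowed.

\begin{thm}\label{thm:main}
Let $R$ be a ring and $\D$ the class of flat Mittag-Leffler modules.
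\begin{enumerate}
\item If $(F_i\mid i\in I)$ is a direct system in $\D$ and $I$ is a product of finitely many totally ordered sets, then $\li F_i\in\DD$.
\item Let $(I_\alpha\mid\alpha<\omega_1)$ be left ideals and $\clL$ the set of their finite sums, including $0$. Assume that
\begin{equation}\tag{$\dag$}
\bigcap_{\alpha\in A}(L+I_\alpha)=L\qquad\text{for all $L\in\clL$ and all infinite $A\subseteq\omega_1$.}
\end{equation}
Then $\bigcap_{\alpha<\omega_1}FI_\alpha=0$ for every $F\in\DD$.
\item Let $R$ be the polynomial ring $k[x_\alpha\mid\alpha<\omega_1]$ over a field $k$, or the free Boolean ring on generators $x_\alpha$, $\alpha<\omega_1$. Then the flat module $R[x_\alpha^{-1}\mid\alpha<\omega_1]$ is not in $\DD$.
\end{enumerate}
In particular, there are commutative rings of cardinality $\aleph_1$ over which $\D^\perp$ contains a module that is not cotorsion.
\end{thm}

\begin{proof}
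(1) We use induction on the number of factors, the empty product being trivial. A factor with a greatest element can be dropped. Passing to a cofinal subset, we may thus assume that $I=I'\times\kappa$, where $\kappa$ is an infinite regular cardinal and the claim holds for $I'$. Put $F=\li F_i$ and fix $C\in\D^\perp$. Choose a strong limit cardinal $\lambda$ of cofinality $\kappa$ greater than $\card{I}$, $\card{C}$ and $\sum_i\card{F_i}$. Then $\lambda^{<\kappa}=\lambda$, and the set $J$ of all maps $\kappa\to\lambda$ has cardinality $2^\lambda$.

For any direct system $\mathbf G=(G_\alpha\mid\alpha<\kappa)$, put $B=\bigoplus_\alpha G_\alpha$, and let $K_\gamma$ be the kernel of the canonical map $\bigoplus_{\alpha\le\gamma}G_\alpha\to G_\gamma$. The $K_\gamma$ form an increasing chain whose union $K$ satisfies $B/K=\li\mathbf G$. Moreover,
$$B=K_\gamma\oplus\bigoplus_{\alpha\ge\gamma}G_\alpha.$$
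For $S\subseteq J$, let $\iota_f\colon B\to B^{(S)}$, $f\in S$, be the canonical inclusions. Define $T_S(\mathbf G)$ as the quotient of $B^{(S)}$ by the relations
$$\iota_f(y)=\iota_g(y)\qquad(\gamma<\kappa,\ y\in K_\gamma,\ f,g\in S,\ f\restriction\gamma=g\restriction\gamma).$$
The functor $T_J$ commutes with direct limits, because $B$, the $K_\gamma$, direct sums and cokernels do.

Let $S\ne\emptyset$ be finite and $f\in J\setminus S$. Choose $g\in S$ and $\gamma<\kappa$ with $f\restriction\gamma=g\restriction\gamma$ and $\gamma$ as large as possible. Any relation between $f$ and some $h\in S$ follows from those between $f$ and $g$ and those between $g$ and $h$. So $T_{S\cup\{f\}}(\mathbf G)$ is the pushout of $K_\gamma\subseteq B$ along $\iota_g\colon K_\gamma\to T_S(\mathbf G)$, which gives
$$T_{S\cup\{f\}}(\mathbf G)=T_S(\mathbf G)\oplus\bigoplus_{\alpha\ge\gamma}G_\alpha.$$
If all $G_\alpha$ lie in $\D$, then $T_J(\mathbf G)$ is therefore a directed union of pure submodules from $\D$, and so belongs to $\D$.

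Now take $G_\alpha=\li_{i\in I'}F_{(i,\alpha)}$. Then $T=T_J(\mathbf G)$ is the limit of an $I'$-indexed system in $\D$, so $\Ext^1_R(T,C)=0$ by the inductive hypothesis. Let $P$ be the image of $K^{(J)}$ in $T$, so that $T/P\cong F^{(J)}$. For $y\in K_\gamma$, the image of $\iota_f(y)$ depends only on $y$ and $f\restriction\gamma$. Hence $\card{P}\le\lambda$. We obtain a surjection
$$\Hom_R(P,C)\la\Ext^1_R(F,C)^J$$
whose domain has at most $2^\lambda$ elements. Since $\card{J}=2^\lambda$, this forces $\Ext^1_R(F,C)=0$.

\medskip
(2) Fix $E\in\D$. For $\xi<\sigma$, $L\in\clL$ and $x\in E$, put
$$Z_\xi(x,L)=\{\alpha<\omega_1\mid x\in E_\xi+E(L+I_\alpha)\}.$$
We will prove the following statement by induction on $\xi$:
\begin{equation}\tag{$\mathrm{A}_\xi$}
\text{if $L\in\clL$ and $x\notin E_\xi+EL$, then $Z_\xi(x,L)$ is countable.}
\end{equation}
For $L=0$ it yields $\bigcap_\alpha(E_\xi+EI_\alpha)=E_\xi$, so that (2) follows from Lemma~\ref{lem:criterion}. The inductive hypothesis enters through the next lemma. It is essential there that the exceptional set does not depend on $u$.

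\begin{lem}\label{lem:generic}
Assume $(\mathrm{A}_\zeta)$ for all $\zeta<\xi$, and let $y\in E_\xi$ and $L\in\clL$. Then there is a countable set $W(y,L)\subseteq\omega_1$ such that for all $\beta\in\omega_1\setminus W(y,L)$ and all $u\subseteq\sigma$,
$$y\in E_u+E(L+I_\beta)\quad\Longrightarrow\quad y\in E_u+EL.$$
\end{lem}

\begin{proof}
An element of $L$-level $\zeta$ is congruent modulo $E_\zeta+EL$ to an element of $E\cap M_\zeta$. Subtracting such elements from $y$ repeatedly, we reach in finitely many steps
$$y\equiv z_1+\dots+z_m\pmod{EL},$$
where $m\ge0$, $\xi>\zeta_1>\dots>\zeta_m$, and $z_i\in E\cap M_{\zeta_i}$ has $L$-level $\zeta_i$. The set $W(y,L)=\bigcup_i Z_{\zeta_i}(z_i,L)$ is countable by assumption.

Let $\beta\notin W(y,L)$ and put $L'=L+I_\beta$. Then $z_i\notin E_{\zeta_i}+EL'$, while $z_{i+1},\dots,z_m\in E_{\zeta_i}$. So $z_i+\dots+z_m$ has $L'$-level $\zeta_i$ for each $i$.

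Suppose $y\in E_u+EL'$. If $z_1,\dots,z_{i-1}\in E_u$, then $z_i+\dots+z_m\in E_u+EL'$, and Lemma~\ref{lem:level} gives $z_i\in E\cap M_{\zeta_i}\subseteq E_u$. By induction all $z_i$ lie in $E_u$, whence $y\in E_u+EL$.
\end{proof}

To prove $(\mathrm{A}_\xi)$, suppose that $Z=Z_\xi(x,L)$ is uncountable. Pick distinct $\alpha_n\in Z$ for $n<\omega$, put $L_n=L+I_{\alpha_n}\in\clL$, and choose $y_n\in E_\xi$ with $x-y_n\in EL_n$. There is some
$$\beta\in Z\setminus\bigcup_{n<\omega}W(y_n,L_n).$$
Since $\beta\in Z$, we have $x\in E_u+E(L+I_\beta)$ for a finite set $u\subseteq\xi$. Therefore $y_n\in E_u+E(L_n+I_\beta)$ for every $n$, and Lemma~\ref{lem:generic} gives $y_n\in E_u+EL_n$. Now $\bigcap_nL_n=L$ by $(\dag)$, so Lemma~\ref{lem:reflect}(3) yields
$$x\in\bigcap_{n<\omega}(E_u+EL_n)\subseteq E_\xi+EL.$$
This proves $(\mathrm{A}_\xi)$, and with it (2).

\medskip
(3) Put $I_\alpha=Rx_\alpha$. The ring $R$ has a basis of monomials (square-free monomials over $\mathbb F_2$ in the Boolean case). For $s\subseteq\omega_1$, the ideal $\sum_{\alpha\in s}I_\alpha$ is spanned by the monomials involving some $x_\alpha$ with $\alpha\in s$. So if $L\in\clL$, $r\in L+I_\alpha$, and $x_\alpha$ does not occur in $r$, then $r\in L$. This gives $(\dag)$.

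The localization $F=R[x_\alpha^{-1}\mid\alpha<\omega_1]$ is flat and non-zero, and $FI_\alpha=F$ for all $\alpha$. By (2), there is $C\in\D^\perp$ with $\Ext^1_R(F,C)\ne0$. Finally, $\card{R}=\aleph_1$ in the Boolean case and whenever $k$ is countable.
\end{proof}

\begin{cor}\label{cor:prufer}
Over a semilocal Pr\"ufer domain, $\D^\perp$ is the class of cotorsion modules.
\end{cor}

\begin{proof}
Each flat module is filtered by submodules of the quotient field. By Proposition~\ref{prop:filt}(1), it suffices to show that any such submodule $F$ lies in $\DD$. Let $\Lambda$ be the set of finitely generated submodules of $F$; they are projective. Let $\mathfrak m_1,\dots,\mathfrak m_n$ be the maximal ideals. Each set $\Gamma_i=\{G_{\mathfrak m_i}\mid G\in\Lambda\}$ is a chain, and its cofinality $\kappa_i$ is $1$ or infinite regular.

Fix $i$. By recursion we find a sequence in $\Lambda$ of length $\kappa_i$ whose image is increasing and cofinal in each $\Gamma_j$ with $\kappa_j=\kappa_i$. Its image in $\Gamma_j$ is bounded if $\kappa_j>\kappa_i$. After passing to a cofinal subsequence, it is also bounded if $\kappa_j<\kappa_i$. Adding a fixed member of $\Lambda$ to all terms, we make these bounded images constant. The result is a chain $\Lambda_i\subseteq\Lambda$ whose image is cofinal in $\Gamma_i$. The summation map $\Lambda_1\times\dots\times\Lambda_n\to\Lambda$ is monotone with cofinal image, so Theorem~\ref{thm:main}(1) applies.
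\end{proof}

\begin{rem}
A single chain would not suffice here. Suppose the quotient field is a totally ordered limit of modules $E_i\in\D$, and take compatible preimages $x_i\in E_i$ of $1$ for large $i$. By Lemma~\ref{lem:ML}, there is a least ideal $L_i$ with $x_i\in E_iL_i$. The $L_i$ form a descending chain of non-zero ideals, and every non-zero ideal contains one of them. This is impossible if the value groups at two maximal ideals have different cofinalities.
\end{rem}

\section{Noetherian rings}

The proof of Theorem~\ref{thm:main}(2) keeps enlarging the ideal $L$, so noetherian rings call for a different argument. Consider the following hypothesis:
\begin{enumerate}
\item[(H)] Every cardinal $\lambda>2^{\aleph_0}$ of countable cofinality satisfies $\lambda^{\aleph_0}=\lambda^+$ and $\square_\lambda$.
\end{enumerate}
Here $\square_\lambda$ asserts that there are closed unbounded sets $C_\gamma\subseteq\gamma$ of order type at most $\lambda$, for limit $\gamma<\lambda^+$, such that $C_\beta=C_\gamma\cap\beta$ whenever $\beta<\gamma$ is a limit point of $C_\gamma$. By Jensen's theorems, (H) holds if $V=L$, and more generally if $0^\sharp$ does not exist; see~\cite{Jech}. By induction, (H) implies that $\lambda^{\aleph_0}=\lambda$ for all $\lambda\ge2^{\aleph_0}$ of uncountable cofinality.

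\begin{thm}\label{thm:noeth}
\leavevmode
\begin{enumerate}
\item If $R$ is commutative noetherian and $\card{\Spec R}>\beth_\omega$, then $\D^\perp$ contains a module that is not cotorsion.
\item Assume {\rm(H)} and let $R$ be commutative noetherian. Then $\D^\perp$ is the class of cotorsion modules if and only if $\Spec R$ is countable.
\item If the existence of a supercompact cardinal is consistent with ZFC, then it is consistent with ZFC and GCH that $\D^\perp$ is the class of cotorsion modules over every right hereditary ring of cardinality at most $\aleph_1$.
\end{enumerate}
In particular, under the assumption of {\rm(3)}, ZFC does not decide whether $\D^\perp$ is the class of cotorsion modules over $\mathbb C[x]$.
\end{thm}

We prepare the proof with three set-theoretic lemmas. The first is essentially due to Milovich~\cite{Mi}; we prove the form that we need.

\begin{lem}\label{lem:intervals}
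For each $\xi<\sigma$ there are ordinals $0=\xi_0<\dots<\xi_n=\xi$ such that, writing $\xi_{i+1}=\xi_i+\delta_i$ and $M^i_\tau=M_{\xi_i+\tau}$, the following hold for $i<n$:
\begin{enumerate}
\item $\xi_i,\tau\in M^i_\tau$ for all $\tau<\delta_i$;
\item if $\tau_1\le\tau_2<\delta_i$, there is $\tau$ with $\tau_2\le\tau<\delta_i$ and $M^i_{\tau_1}\cup M^i_{\tau_2}\subseteq M^i_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
We use ordinal arithmetic. Given $\xi_i<\xi$, write $\xi=\xi_i+\rho_i$, and let $\delta_i$ be the largest ordinal $\le\rho_i$ of the form $\card{\rho_i}\cdot\beta$. Then $\rho_{i+1}<\card{\rho_i}$, so the process terminates. Applied to any ordinal between $\xi_i$ and $\xi$, it produces the same $\xi_0,\dots,\xi_i$. Thus $\xi_i$ is definable from $\xi_i+\tau$, which gives (1).

For (2), by (1) and $(*)$ it suffices to find $\tau\in[\tau_2,\delta_i)$ with $\tau_1,\tau_2\in M^i_\tau$. If $\tau_2$ is finite, take $\tau=\tau_2$. Otherwise put $\mu=\card{\tau_2}$, and let $B$ be the interval of the form $[\mu\cdot\gamma,\mu\cdot\gamma+\mu)$ containing $\tau_2$. Then $B\subseteq\delta_i$, since $\delta_i$ is a multiple of $\mu$, and $B$ is definable from each of its elements. So is the $\lhd$-least map $h\colon B\to\sup B\times\sup B$ that takes each value unboundedly often. Any $\tau\ge\tau_2$ in $B$ with $h(\tau)=(\tau_1,\tau_2)$ works.
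\end{proof}

The second lemma uses Shelah's Revised GCH Theorem~\cite{Sh1}: if $\lambda>\beth_\omega$, then for all sufficiently large regular $\theta<\beth_\omega$ there is a family of $\lambda$ subsets of $\lambda$, each of size $\theta$, such that every subset of $\lambda$ of size $\theta$ is covered by fewer than $\theta$ of them. This theorem was applied to almost disjoint families in~\cite{Ko}. For related uses of $\square_\lambda$, see \cite{HJS,SS}.

\begin{lem}\label{lem:capture}
Let $N$ be an elementary submodel of $H(\Theta)$ and $\delta\le\sigma$ an ordinal with $\delta\cup\chi\subseteq N$. Call $X\subseteq\delta$ \emph{captured} if every countable $X'\subseteq X$ belongs to $N$ and has $\sup X'<\delta$.
\begin{enumerate}
\item Assume $\chi>\beth_\omega$. For all sufficiently large regular $\theta<\beth_\omega$, every map $g\colon A\to\delta$ with $\card{A}=\theta^+$ sends some subset of size $\theta$ onto a captured set.
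\item Assume {\rm(H)}. Every map $g\colon A\to\delta$ with $A$ uncountable sends some uncountable subset onto a captured set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\theta$ as in Shelah's theorem for $\lambda=\max(\card{\delta},\chi)$, and note that $\lambda\subseteq N$. If $g$ is constant on a set of size $\theta$, we are done. Otherwise the image of $g$ has size $\theta^+$, so the set $X$ of its first $\theta$ elements is contained in some $\gamma<\delta$.

Consider families of subsets of $\gamma$ of size $\le\theta$ such that each subset of $\gamma$ of size $\theta$ is covered by fewer than $\theta$ members. Some such family of least cardinality belongs to $N$. It has at most $\lambda$ members, so it is contained in $N$. As $\theta$ is regular, some member $Y$ has $\card{X\cap Y}=\theta$. Since $\theta^{\aleph_0}\le\chi$, all countable subsets of $Y$ lie in $N$. So $X\cap Y$ is captured.

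(2) We may assume that the image of $g$ is uncountable. Let $X$ be a subset of it of order type $\omega_1$; we look for an uncountable captured subset of $X$. Put $\gamma=\sup X$ and $\lambda=\max(\card{\gamma},\chi)\subseteq N$. Each countable subset of $X$ is contained in some $\beta<\gamma$, and $\beta\in N$. So $X$ itself is captured if $\lambda^{\aleph_0}=\lambda$.

Otherwise $\lambda$ has countable cofinality and $\chi<\lambda<\gamma<\lambda^+$, whence $\lambda\in N$. Choose in $N$ a $\square_\lambda$-sequence $(C_\beta)$, a sequence of cardinals $\lambda_n<\lambda$ with supremum $\lambda$, and a sequence of surjections $h_\varepsilon\colon\lambda\to\varepsilon+1$, $\varepsilon<\lambda^+$. Put
$$Y_{\beta,n}=\bigcup_{\varepsilon\in C_\beta}h_\varepsilon[\lambda_n].$$
As $\gamma=\bigcup_nY_{\gamma,n}$, some $X\cap Y_{\gamma,n}$ is uncountable. The order type of $C_\gamma$ has cofinality $\omega_1$, so it is less than $\lambda$. Any countable subset of $Y_{\gamma,n}$ is contained in $Y_{\beta,n}$ for a limit point $\beta<\gamma$ of $C_\gamma$. This set belongs to $N$ and has size less than $\lambda$. By (H) it has at most $\lambda$ countable subsets, so they all lie in $N$. Hence $X\cap Y_{\gamma,n}$ is captured.
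\end{proof}

The third lemma adapts a construction of Hajnal, Juh\'asz and Shelah~\cite{HJS}, made there at $\aleph_{\omega+1}$, to a proper class of cardinals.

\begin{lem}\label{lem:HJS}
Assume GCH and let $\kappa$ be supercompact. Then some forcing extension satisfies GCH and has arbitrarily large regular cardinals $\rho$ with the following property. There are a stationary set $S\subseteq\rho$ satisfying $\diamondsuit_S$, and sets $A_\delta\subseteq\delta$, $\delta\in S$, of cardinality $\aleph_1$ with pairwise finite intersections.
\end{lem}

\begin{proof}
Let $\lambda>\kappa$ be the supremum of a strictly increasing sequence of infinite cardinals $\lambda_n$. Write each $\beta<\lambda^+$ as an increasing union of sets $Y'_{\beta,n}$ of size at most $\lambda_n$, and define recursively
$$Y_{\beta,n}=Y'_{\beta,n}\cup\bigcup\{Y_{\gamma,n}\mid\gamma\in Y'_{\beta,n}\}.$$
Then $\card{Y_{\beta,n}}\le\lambda_n$, and for $\gamma<\beta$ each $Y_{\gamma,n}$ is contained in some $Y_{\beta,m}$. For a singular cardinal $\mu<\kappa$, let $S_\mu$ be the set of those $\delta<\lambda^+$ which have a cofinal subset $X_\delta$ of order type $\mu^+$ such that $\card{X_\delta\cap Y_{\gamma,n}}<\mu$ for all $\gamma<\delta$ and $n<\omega$.

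Take an elementary embedding $j\colon V\to W$ with critical point $\kappa$, where $j(\kappa)>\lambda^+$ and $W$ is closed under $\lambda^+$-sequences. Put $X=j[\lambda^+]\in W$ and $\delta^*=\sup X<j(\lambda^+)$. For $\gamma<\delta^*$, each $j(Y)_{\gamma,n}$ is contained in some $j(Y_{\beta,m})$, and $X\cap j(Y_{\beta,m})=j[Y_{\beta,m}]$ has size less than $\lambda$. So $X$ witnesses, with $\lambda$ in the role of $\mu$, that $\delta^*\in j(\bigcup_\mu S_\mu)$. Also $\delta^*\in j(C)$ for every closed unbounded $C\subseteq\lambda^+$. Hence $\bigcup_\mu S_\mu$ is stationary, and so is some $S_\mu$.

Fix one $\mu$ that works for a proper class of $\lambda$. For each such $\lambda$ put $S=S_\mu$, and shrink each $X_\delta$ to a subset of size $\mu^+$ of a single $Y_{\delta,n}$. Then $\card{X_\gamma\cap X_\delta}<\mu$ for $\gamma<\delta$ in $S$. Let $\mathcal I$ be the set of ground model subsets of $\mu^+$ of size less than $\mu$. It has $\mu^+$ members, all of order type less than $\mu$.

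First collapse $\mu$ to $\omega$ by finite conditions. This preserves GCH and makes $\mu^+$ the new $\omega_1$. Next, force with the poset $\mathbb P$ of pairs $(a,Y)$, where $a\subseteq\omega_1$ is finite and $Y\in\mathcal I$. Here $(a',Y')$ extends $(a,Y)$ if $a\subseteq a'$, $Y\subseteq Y'$ and $(a'\setminus a)\cap Y=\emptyset$.

We check that $\mathbb P$ is ccc. Given conditions $(a_i,Y_i)$, $i<\omega_1$, we may assume that the $a_i$ form a $\Delta$-system with root $r$, that the sets $b_i=a_i\setminus r$ are non-empty, and that $b_l$ lies above $b_i\cup Y_i$ whenever $i<l$. The ordinal $\mu$ is now countable, and $Y_\mu$ has order type less than $\mu$. So $Y_\mu\cap b_i=\emptyset$ for some $i<\mu$, and the $i$-th and $\mu$-th conditions are compatible.

As $\mathbb P$ is ccc of size $\aleph_1$, it preserves cardinals and GCH. By density, the union $B$ of the first coordinates in the generic filter is unbounded in $\omega_1$ and meets each member of $\mathcal I$ in a finite set. Let $\pi_\delta\colon\omega_1\to X_\delta$ be the increasing enumeration, and put $A_\delta=\pi_\delta[B]$. For $\gamma<\delta$ in $S$ we have $\pi_\delta^{-1}[X_\gamma]\in\mathcal I$, so $A_\gamma\cap A_\delta$ is finite.

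Both posets have size less than $\lambda$, so $S$ remains stationary in $\rho=\lambda^+$. Its elements have cofinality $\omega_1$. By~\cite{Sh2}, if $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then $\diamondsuit_S$ holds for every stationary set $S\subseteq\lambda^+$ of ordinals whose cofinality differs from that of $\lambda$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
The ``if'' part of (2) follows in ZFC from known results. If $\Spec R$ is countable, then by \cite[Theorem 1.17]{PS} every flat module is a direct summand of a module filtered by localizations of $R$ at countable multiplicative sets. These localizations lie in $\DD$ by~\cite[Theorem 6]{BS}, so Proposition~\ref{prop:filt}(1) applies.

We prove (1) and the ``only if'' part of (2) together. Put $\kappa=\beth_\omega^+$ in the first case and $\kappa=\aleph_1$ in the second, so that $\card{\Spec R}\ge\kappa$. Note that $\chi\ge\card{\Spec R}$. As there are finitely many minimal primes, we can choose a prime $\p$ maximal among those contained in at least $\kappa$ primes. Since $\kappa$ is regular, $R/\p$ has at least $\kappa$ primes of height one. Let $\q_\alpha/\p$, $\alpha<\kappa$, be distinct such primes. A non-zero element of $R/\p$ lies in only finitely many of them, so any infinitely many $\q_\alpha$ intersect in $\p$.

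We verify the assumption of Lemma~\ref{lem:criterion} for the family $(\q_\alpha)$. Let $E\in\D$, $\xi<\sigma$ and $x\in\bigcap_\alpha(E_\xi+E\q_\alpha)$. In the notation of Lemma~\ref{lem:intervals}, the directed union $N_i=\bigcup_{\tau<\delta_i}M^i_\tau$ is an elementary submodel with $\delta_i\cup\chi\subseteq N_i$. By directedness, there are maps $g_i\colon\kappa\to\delta_i$ such that
$$x\in\sum_{i<n}\bigl(E\cap M^i_{g_i(\alpha)}\bigr)+E\q_\alpha\qquad\text{for all }\alpha<\kappa.$$
Apply Lemma~\ref{lem:capture} to the pairs $(N_i,g_i)$ one after another, shrinking the domain each time. In the first case we start with a domain of size $\theta^{+n}$, where $\theta<\beth_\omega$ is large enough for all the $N_i$. We obtain a countably infinite $A\subseteq\kappa$ with $g_i[A]\in N_i$ and $\sup g_i[A]<\delta_i$ for all $i<n$.

By Lemma~\ref{lem:intervals}(2), there is $\tau_i$ with $\sup g_i[A]\le\tau_i<\delta_i$ and $g_i[A]\in M^i_{\tau_i}$. Then $(*)$ gives $M^i_{g_i(\alpha)}\subseteq M^i_{\tau_i}$ for all $\alpha\in A$. Putting $u=\{\xi_i+\tau_i\mid i<n\}$, we get from Lemma~\ref{lem:reflect}(3) that
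$$x\in\bigcap_{\alpha\in A}(E_u+E\q_\alpha)\subseteq E_\xi+E\p.$$
Thus $\bigcap_\alpha F\q_\alpha=F\p$ for all $F\in\DD$. The flat module $F=R_\p$ satisfies $F\q_\alpha=F\ne F\p$ for all $\alpha$, so it is not in $\DD$.

For (3), recall that if a supercompact cardinal is consistent, then it is consistent with GCH. So we may work in the model of Lemma~\ref{lem:HJS}. Let $R$ be right hereditary with $\card{R}\le\aleph_1$, and suppose $C$ is not cotorsion. By Proposition~\ref{prop:filt}, $\Ext^1_R(F,C)\ne0$ for a flat module $F$ with $\card{F}\le\aleph_1$. Eilenberg's trick gives an exact sequence $0\to K\to B\to F\to0$ with $K$ and $B$ free on $\aleph_1$ generators. Let $\partial\colon\Hom_R(K,C)\to\Ext^1_R(F,C)$ be the connecting map.

Take $\rho\ge\card{C}$, $S$ and $(A_\delta)$ as in Lemma~\ref{lem:HJS}, and let $P$ be the free module with basis $\rho$. For $\delta\in S$, let $\iota_\delta\colon K\to P$ send a fixed basis of $K$ bijectively onto $A_\delta$. For $U\subseteq S$, the pushout of $K^{(U)}\subseteq B^{(U)}$ along $(\iota_\delta)_{\delta\in U}$ gives an exact sequence of flat modules
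$$0\la P\la T_U\la F^{(U)}\la0.$$
The module $T_U$ is the quotient of the free module $P\oplus B^{(U)}$ by one relation for each $\delta\in U$ and $\alpha\in A_\delta$. This relation equates the generator $\alpha$ of $P$ with an element of $B^{(U)}$. If $U$ is finite, then in all but finitely many of these relations the generator $\alpha$ occurs in no other relation, so it can be deleted together with its relation. Hence $T_U$ is the direct sum of a free module and a finitely presented flat module, and so it is projective. Therefore $T_S$ is a directed union of pure projective submodules, and $T_S\in\D$.

The group $\Ext^1_R(T_S,C)$ is the cokernel of
$$\Hom_R(P,C)\la\Ext^1_R(F,C)^S,\qquad g\longmapsto(\partial(g\iota_\delta))_{\delta\in S}.$$
By $\diamondsuit_S$, there are homomorphisms $g_\delta\colon R^{(\delta)}\to C$, $\delta\in S$, such that every $g\colon P\to C$ extends some $g_\delta$. Choose $\varepsilon_\delta\in\Ext^1_R(F,C)$ different from $\partial(g_\delta\iota_\delta)$. Then $(\varepsilon_\delta)_{\delta\in S}$ is not in the image of the displayed map, so $C\notin\D^\perp$. This proves (3).

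Finally, $\mathbb C[x]$ is hereditary, has uncountable spectrum, and has cardinality $\aleph_1$ under GCH. So the last assertion follows from (2) and (3).
\end{proof}

\begin{rem}
Large cardinals cannot be avoided in Theorem~\ref{thm:noeth}(3): by part (2), a positive answer for $\mathbb C[x]$ implies that $0^\sharp$ exists. Nor can the word ``hereditary'' be omitted, by Theorem~\ref{thm:main}(3). Part (1) applies in ZFC to $k[x]$ for every field $k$ with $\card{k}>\beth_\omega$. We do not know whether ZFC alone provides a noetherian counterexample of cardinality $\aleph_1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} S. Bazzoni and J. \v{S}\v{t}ov\'\i\v{c}ek, \emph{Flat Mittag-Leffler modules over countable rings}, Proc. Amer. Math. Soc. 140 (2012), 1527--1533.

\bibitem{CI} M. Cort\'es-Izurdiaga, \emph{The cotorsion pair generated by the class of flat Mittag-Leffler modules}, J. Algebra 479 (2017); arXiv:1609.05302.

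\bibitem{Da} R. O. Davies, \emph{Covering the plane with denumerably many curves}, J. London Math. Soc. 38 (1963), 433--438.

\bibitem{Dr} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in: The Unity of Mathematics, Birkh\"auser, 2006, 263--304.

\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., De Gruyter, 2012.

\bibitem{HJS} A. Hajnal, I. Juh\'asz and S. Shelah, \emph{Splitting strongly almost disjoint families}, Trans. Amer. Math. Soc. 295 (1986), 369--387.

\bibitem{HT} D. Herbera and J. Trlifaj, \emph{Almost free modules and Mittag-Leffler conditions}, Adv. Math. 229 (2012), 3436--3467.

\bibitem{Jech} T. Jech, \emph{Set Theory}, 3rd ed., Springer, 2003.

\bibitem{Ko} M. Kojman, \emph{Splitting families of sets in ZFC}, Adv. Math. 269 (2015), 707--725.

\bibitem{Mi} D. Milovich, \emph{Noetherian types of homogeneous compacta and dyadic compacta}, Topology Appl. 156 (2008), 443--464.

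\bibitem{PS} L. Positselski and A. Sl\'avik, \emph{On strongly flat and weakly cotorsion modules}, Math. Z. 291 (2019), 831--875.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem{Sar} J. \v{S}aroch, \emph{Approximations and Mittag-Leffler conditions---the tools}, Israel J. Math. 226 (2018), 737--756.

\bibitem{SarT} J. \v{S}aroch and J. Trlifaj, \emph{Kaplansky classes, finite character and $\aleph_1$-projectivity}, Forum Math. 24 (2012), 1091--1109.

\bibitem{Sh1} S. Shelah, \emph{The Generalized Continuum Hypothesis revisited}, Israel J. Math. 116 (2000), 285--321.

\bibitem{Sh2} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010), 2151--2161.

\bibitem{SS} D. T. Soukup and L. Soukup, \emph{Infinite combinatorics plain and simple}, J. Symb. Log. 83 (2018), 1247--1281.

\end{thebibliography}

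\end{document}
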